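# Two idempotents: a short proof that the 1-weighted commutator is the Smith–Pedicchio commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran, Janelidze and Ursini proved that their weighted commutator gives the Huq commutator for the smallest weight and the Smith–Pedicchio commutator for the largest. We give a one-page proof. Its main step is a lemma on two commuting idempotents, obtained by applying the protomodularity axiom twice. The same lemma gives short proofs of their theorems on direct images and on commutator terms.

## 1. The theorem

Throughout, $\mathbb C$ is a homological (pointed, regular, protomodular) category with finite colimits. It is *semi-abelian* if it is also Barr exact. We write $\langle\dots\rangle$ for morphisms into products and pullbacks, $[\dots]$ for morphisms out of coproducts, and $f(L)$ for the direct image of a subobject $L$. A *normal* subobject is a kernel.

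A finite family of morphisms into $Z$ *generates* $Z$ if it factors through no proper subobject of $Z$. Equivalently, the induced morphism from the coproduct is a regular epimorphism. Morphisms that agree on a generating family are equal.

Besides elementary properties of regular categories, we use three textbook facts [1, 9]. The first is the protomodularity axiom itself.

* **(A)** The kernel and any section of a split epimorphism generate its domain.
* **(B)** A regular epimorphism $\theta$ is the cokernel of its kernel. Thus $\psi$ factors through $\theta$ if and only if $\psi(\operatorname{Ker}\theta)=0$.
* **(C)** In a semi-abelian category, the image of a normal subobject under a regular epimorphism is normal.

**Axes.** Let $f\colon U\to W$ and $g\colon V\to W$ have sections $r$ and $s$. The *axes* of the pullback $U\times_WV$ are
$$i=\langle 1,sf\rangle\colon U\to U\times_WV,\qquad j=\langle rg,1\rangle\colon V\to U\times_WV .$$

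**Weighted commutators** [5]. Fix $w\colon W\to A$, $x\colon X\to A$ and $y\colon Y\to A$. Let $P=(W+X)\times_W(W+Y)$ be the pullback of the two morphisms $[1,0]$, each split by the coproduct injection $\iota_1$. We say that $x$ and $y$ *commute over* $w$ if there is a *multiplication*: a morphism $m\colon P\to A$ with $mi=[w,x]$ and $mj=[w,y]$. Put
$$\Sigma=W+X+Y,\qquad \varphi=[w,x,y]\colon\Sigma\to A,\qquad c=\langle[\iota_1,\iota_2,0],[\iota_1,0,\iota_2]\rangle\colon\Sigma\to P,$$
and let $\nu\colon A\to\tilde A$ be the pushout of $c$ along $\varphi$. The *weighted subobject commutator* and the *weighted normal commutator* are
$$[X,Y]_w=\varphi(\operatorname{Ker}c),\qquad N[X,Y]_w=\operatorname{Ker}\nu .$$
The subscripts $0$ and $1$ refer to the weights $0\to A$ and $1_A$.

**The Huq commutator** [8]. The morphisms $x$ and $y$ *Huq-commute* if some morphism $X\times Y\to A$ restricts to $x$ along $\langle1,0\rangle$ and to $y$ along $\langle0,1\rangle$. Their Huq commutator is the smallest normal subobject of $A$ modulo which they Huq-commute.

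**The Smith–Pedicchio commutator** [14, 16]. For reflexive relations $R,S$ on $A$, let $R\times_AS\le A^3$ be the object of triples $(u,v,t)$ with $u\,R\,v\,S\,t$. The relations *centralize each other* if there is a *connector*: a morphism $p\colon R\times_AS\to A$ with
$$p(u,v,v)=u,\qquad p(v,v,t)=t .$$
A connector for the kernel pairs of the two legs of a span is called a *pregroupoid structure* on that span. For equivalence relations $R,S$, the commutator $[R,S]$ is the smallest effective equivalence relation whose quotient map $q$ makes $q(R)$ and $q(S)$ centralize each other. The *zero class* of $R$ is the subobject $\{u: u\,R\,0\}$ of $A$.

**Theorem** (Gran–Janelidze–Ursini). *Let $x\colon X\to A$ and $y\colon Y\to A$ be morphisms.*

**(i)** *They commute over $0$ if and only if they Huq-commute, and $N[X,Y]_0$ is their Huq commutator.*

*Now suppose that the images of $x$ and $y$ are the zero classes of equivalence relations $R$ and $S$.*

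**(ii)** *The morphisms $x$ and $y$ commute over $1_A$ if and only if $R$ and $S$ centralize each other. The multiplication $m$ and the connector $p$ are then unique, and determine each other by $m=p\gamma$, where*
$$\gamma=\langle[1,x]\pi_1,\,[1,0]\pi_1,\,[1,y]\pi_2\rangle\colon P\to R\times_AS .$$

**(iii)** *$N[X,Y]_1$ is the zero class of $[R,S]$.*

**(iv)** *If $\mathbb C$ is semi-abelian, then $[X,Y]_1=N[X,Y]_1$.*

If $x$ and $y$ have normal images, take for $R$ and $S$ the kernel pairs of their cokernels. This gives the statements of [5]: see Section 4 there for (i), Corollary 1.9 for (ii), and Observation 6.4 for (iii) and (iv).

## 2. Earlier proofs, and what is new

Parts (i) and (iv) follow quickly from the definitions. The content lies in (ii) and (iii), for which the following proofs are known.

* **Gran, Janelidze and Ursini** [5] prove (ii) by showing that $\gamma$ is a normal epimorphism and that $m$ vanishes on its kernel. For (iii) they assume $\mathbb C$ semi-abelian. They first show, using a diagram of short exact sequences, that weighted commutators are preserved by images (their Section 5). They then compare adjunctions between categories of spans and of weighted cospans (their Section 6).

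* **Mantovani** [10] independently identified $[X,Y]_1$ with the zero class of $[R,S]$, in exact normal Mal'tsev categories. She first gives a new description of $[R,S]$ by canonical arrows out of a coproduct, and then compares the two constructions.

* **Martins-Ferreira and Van der Linden** [12] give the shortest direct argument for (ii) that I know. They identify the kernel of $\gamma$ with a product of two kernels and check that $m$ vanishes on each factor. One can also rewrite both conditions as Huq commutation in the category of points over $A$ (see [13, 15]) and invoke its invariance under regular images [1, Proposition 1.6.4]. Both arguments keep the base $A$ fixed, so (iii) needs a further step.

* **Hartl and Van der Linden** [7, Theorem 4.16] express the zero class of $[R,S]$ as the join of a binary and a ternary Higgins commutator. Together with the decomposition formula [12, Theorem 2], this gives (iii) in the semi-abelian case.

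**What is new here is the proof.** We work on the coproduct $\Sigma$ and use its two idempotents, "set $Y$ to zero" and "set $X$ to zero". Lemma 1 replaces the analysis of $\operatorname{Ker}\gamma$. It holds for *every* morphism out of $\Sigma$, so it treats all quotients of $A$ at once, and one argument proves both (ii) and (iii). We need no theorem on images of commutators, no second construction of $[R,S]$, no auxiliary category and no ternary commutator.

The idea behind Lemma 1 has antecedents. It is a categorical form of the device of subtracting twice to turn a term into a commutator term, familiar from the ideal theory of Gumm and Ursini [6, 17]. Splitting a coproduct along its retractions is also the starting point of the cross-effect calculus used in [7].

## 3. The proof

**Lemma 1.** *Let $a,b$ be commuting idempotent endomorphisms of an object $\Sigma$. For any $\psi\colon\Sigma\to B$, put*
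$$\theta_\psi=\langle\psi a,\ \psi ab,\ \psi b\rangle\colon\Sigma\to B^3 .$$
*Then $\psi(\operatorname{Ker}\theta_\psi)=\psi(\operatorname{Ker}a\cap\operatorname{Ker}b)$.*

*Proof.* Idempotents split, so by (A) an object $L$ with an idempotent $e$ is generated by $\operatorname{Ker}e$ and $e(L)$. Hence, for any morphism $\psi$ defined on $L$,
$$\psi e=0\quad\Longrightarrow\quad\psi(L)=\psi(\operatorname{Ker}e).\tag{$*$}$$

Let $L=\operatorname{Ker}\theta_\psi$. The set $\{a,ab,b\}$ is closed under composition, so $L$ is stable under $a$ and $b$. Since $ab=ba$, the subobject $L\cap\operatorname{Ker}a$ is stable under $b$. Both $\psi a$ and $\psi b$ vanish on $L$, so applying $(*)$ twice gives
$$\psi(L)=\psi(L\cap\operatorname{Ker}a)=\psi(L\cap\operatorname{Ker}a\cap\operatorname{Ker}b).$$
Finally, $\operatorname{Ker}a\cap\operatorname{Ker}b\le L$. ∎

**Lemma 2** (standard; see [2]). *The axes generate $U\times_WV$.*

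*Proof.* The projection onto $V$ has section $j$ and kernel $\langle\ker f,0\rangle=i\circ\ker f$. Apply (A). ∎

From now on $\Sigma=W+X+Y$, with the commuting idempotents
$$a=1_W+1_X+0,\qquad b=1_W+0+1_Y .$$
These are the two components of $c$, followed by the split monomorphisms $W+X\to\Sigma$ and $W+Y\to\Sigma$. Hence $\operatorname{Ker}c=\operatorname{Ker}a\cap\operatorname{Ker}b$.

### Step 1: the definitions, and parts (i) and (iv)

The restrictions of $c$ to $W+X$ and $W+Y$ are the axes of $P$. So $c$ is a regular epimorphism by Lemma 2, and $m$ is a multiplication exactly when $mc=\varphi$. Apply this to $qw,qx,qy$, for any $q\colon A\to B$. By (B),
$$qx\text{ and }qy\text{ commute over }qw\iff q([X,Y]_w)=0.\tag{1}$$
Since $c$ is the cokernel of $\operatorname{Ker}c$, its pushout $\nu$ is the cokernel of $[X,Y]_w$. Thus $N[X,Y]_w$ is the smallest normal subobject containing $[X,Y]_w$.

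For $W=0$ we have $P=X\times Y$, and commuting over $0$ is Huq commutation by definition. So (1) gives (i). For $w=1_A$ the morphism $\varphi$ is a split epimorphism, so (C) gives (iv).

### Step 2: parts (ii) and (iii)

Let $w=1_A$, let $q\colon A\to B$ be a regular epimorphism, and put $\psi=q\varphi=[q,qx,qy]$.

Apply (A) to the second projection $R\to A$, which is split by the diagonal. It shows that $R$ is generated by $\langle1,1\rangle$ and $\langle x,0\rangle$. Hence $q(R)$ is generated by $\langle q,q\rangle$ and $\langle qx,0\rangle$. Symmetrically, $q(S)$ is generated by $\langle q,q\rangle$ and $\langle0,qy\rangle$.

The axes of $Q=q(R)\times_Bq(S)$ are $(u,v)\mapsto(u,v,v)$ and $(v,t)\mapsto(v,v,t)$. By Lemma 2, $Q$ is therefore generated by
$$\langle q,q,q\rangle,\qquad\langle qx,0,0\rangle,\qquad\langle0,0,qy\rangle .\tag{2}$$
The connector identities can be checked on the generators of $q(R)$ and $q(S)$. So $p\colon Q\to B$ is a connector exactly when its composites with the morphisms (2) are $q$, $qx$ and $qy$.

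Now the morphisms (2) are the restrictions of $\theta_\psi$ to the three summands of $\Sigma$. Thus $\theta_\psi$ is a regular epimorphism onto $Q$, and $p$ is a connector exactly when $p\theta_\psi=\psi$. By (B), a connector exists if and only if $\psi(\operatorname{Ker}\theta_\psi)=0$. By Lemma 1,
$$\psi(\operatorname{Ker}\theta_\psi)=\psi(\operatorname{Ker}c)=q([X,Y]_1).$$
We have proved that
$$q(R)\text{ and }q(S)\text{ centralize each other}\iff q([X,Y]_1)=0.\tag{3}$$

The right side of (3) says that $q$ factors through $\nu$. So $[R,S]$ is the kernel pair of $\nu$, whose zero class is $N[X,Y]_1$. This is (iii).

Taking $q=1_A$ in (1) and (3) gives the equivalence in (ii). We have $\gamma c=\theta_\varphi$, where $c$ and $\theta_\varphi$ are regular epimorphisms onto $P$ and $R\times_AS$. Hence $\gamma$ is an epimorphism onto $R\times_AS$. The equations $mc=\varphi=p\gamma c$ now show that $m$ and $p$ are unique and determine each other by $m=p\gamma$. ∎

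## 4. Complements

Nothing in this section is needed for the Theorem. We recover the other principal results of [5], and the generality of [10].

### Direct images

**Corollary 3** ([5, Theorem 5.2], stated there for semi-abelian categories). *Let $w',x',y'$ be morphisms from $W',X',Y'$ to $A'$. Let $h\colon W'\to W$, $f\colon X'\to X$ and $g\colon Y'\to Y$ be regular epimorphisms, and let $\alpha\colon A'\to A$ satisfy $\alpha w'=wh$, $\alpha x'=xf$ and $\alpha y'=yg$. Then*
$$\alpha([X',Y']_{w'})=[X,Y]_w .$$
*If $\mathbb C$ is semi-abelian and $\alpha$ is a regular epimorphism, the same holds for the normal commutators.*

*Proof.* The regular epimorphism $\sigma=h+f+g\colon\Sigma'\to\Sigma$ commutes with the idempotents, and $\alpha\varphi'=\varphi\sigma$. So $\theta_{\varphi\sigma}=\theta_\varphi\sigma$, and by regularity $\sigma$ maps $\operatorname{Ker}\theta_{\varphi\sigma}$ onto $\operatorname{Ker}\theta_\varphi$. Using Lemma 1 twice,
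$$\alpha\varphi'(\operatorname{Ker}c')=\varphi\sigma(\operatorname{Ker}\theta_{\varphi\sigma})=\varphi(\operatorname{Ker}\theta_\varphi)=\varphi(\operatorname{Ker}c).$$

For the last claim, let $N'$ and $N$ be the normal commutators. By (C), $\alpha(N')$ is normal. It contains $[X,Y]_w$, hence $N$. Conversely, $\alpha^{-1}(N)$ is normal and contains $[X',Y']_{w'}$, hence $N'$. ∎

### Commutator terms

In a pointed variety, a term $t(\bar w,\bar x,\bar y)$ in three disjoint lists of variables is a *commutator term* if $t(\bar w,\bar x,\bar0)=0=t(\bar w,\bar0,\bar y)$ are identities.

**Corollary 4** ([5, Theorem 7.6] for $W=A$). *Let $W,X,Y$ be subalgebras of an algebra $A$ in a semi-abelian variety. Then $[X,Y]_w$ is the set of values of commutator terms with $\bar w$ in $W$, $\bar x$ in $X$ and $\bar y$ in $Y$.*

*Proof.* Apply Corollary 3 with $\alpha=1_A$ and with $W',X',Y'$ free on the underlying sets of $W,X,Y$. Then $\Sigma'$ is free on the disjoint union of these sets, $\operatorname{Ker}c'$ consists of the commutator terms in these variables, and $\varphi'$ is evaluation. ∎

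### The pregroupoid reflection

In [5, Observation 6.3], $[R,S]$ is described equivalently through the reflection of spans into pregroupoids. We verify this form of (iii) directly.

Let $d_0,d_1$ be the legs of a span with vertex $A$, with kernels $x,y$ and kernel pairs $R,S$. Take $w=1_A$. Since $d_0\varphi=d_0\varphi b$ and $d_1\varphi=d_1\varphi a$, both legs vanish on $[X,Y]_1$ and so factor through $\nu$. The legs of the resulting span have kernel pairs $\nu(R)$ and $\nu(S)$. By (3), that span is a pregroupoid.

Now let $g\colon A\to B$ be the middle component of a morphism from the original span to a pregroupoid with structure $p$. Checking on the three summands shows that $\theta_{g\varphi}$ lands in the domain of $p$ and that $p\theta_{g\varphi}=g\varphi$. Since $\theta_{g\varphi}$ vanishes on $\operatorname{Ker}c$, the morphism $g$ vanishes on $[X,Y]_1$ and factors uniquely through $\nu$. The factorization preserves the pregroupoid structures by Lemma 2. Hence $\nu$ is the middle component of the reflection.

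### Normal Mal'tsev categories

Let $\mathbb C$ now be a finitely cocomplete normal Mal'tsev category. This means that it is pointed and regular, satisfies (B), and has all reflexive relations equivalence relations. For arbitrary $x$ and $y$, let $R$ and $S$ be the smallest equivalence relations whose zero classes contain their images. The proof in Section 3 used (A) in exactly three places, and each has a replacement.

1. *The generators of $R$ and $S$.* The subobject of $A\times A$ generated by $\langle1,1\rangle$ and $\langle x,0\rangle$ is reflexive. It is therefore an equivalence relation, and equals $R$. The same applies to $S$.

2. *Lemma 2.* Bourn [2] proved that a finitely complete category is Mal'tsev exactly when the axes generate every pullback of two split epimorphisms.

3. *The implication $(*)$.* In a Mal'tsev category every relation is difunctional: if it contains $(u,v)$, $(u,v')$ and $(u',v')$, then it contains $(u',v)$ [3, 4]. The image $D$ of $\langle e,\psi\rangle\colon L\to L\times B$ contains $\langle e,\psi\rangle$, $\langle e,0\rangle=\langle e,\psi\rangle e$ and $\langle0,0\rangle$. So it contains $\langle0,\psi\rangle$. Pulling back $L\to D$ along $\langle0,\psi\rangle$ gives a regular epimorphism $t\colon L'\to L$ and a morphism $z\colon L'\to L$ with $ez=0$ and $\psi z=\psi t$. Hence $\psi(L)=\psi(\operatorname{Ker}e)$.

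Thus (i)–(iii) hold in this setting. Fact (C) holds in every pointed exact Mal'tsev category (see [11, end of Section 3]), so (iv) holds when $\mathbb C$ is also exact. This is Mantovani's form of the theorem [10].
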